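\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Long and thin covers of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\VCyc}{{\mathcal{V}cyc}}
\newcommand{\Rf}{\mathsf{R}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}
\begin{abstract}
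Kasprowski and R\"uping constructed long and thin covers of dimension at most $7\dim(X)+7$ for locally compact, second-countable flow spaces $X$. We lower the bound to $\dim(X)$, which is optimal, remove both assumptions on $X$ and extend the result to actions of $\R^k$. The main step is that every $7\alpha$-long open cover of a flow on a metrizable space $X$ has an $\alpha$-long open refinement of dimension at most $\dim(X)$.
\end{abstract}
\subjclass[2020]{18F25, 37B02, 54F45}
\keywords{Flow spaces, long and thin covers, covering dimension}
\maketitle

\section{Introduction}

Throughout, $G$ is a discrete group. As in \cite{KR}, by a flow space for $G$ we mean a metric space with a continuous $G\times\R$-action whose restriction to $G$ is proper and isometric. The action of $t\in\R$ is written $\Phi_t$. The terminology for covers is collected in Notation~\ref{not:basics}.

\begin{theorem}[Main Theorem]\label{thm:main}
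For every finite-dimensional flow space $X$ for $G$ and all $\alpha,\delta>0$ there is a locally finite open $\VCyc$-cover $\cU$ of $X$ with the following properties:
\begin{enumerate}
\item the dimension of $\cU$ is at most $\dim(X)$;
\item $\cU$ is $\alpha$-long, i.e.\ each segment $\Phi_{[-\alpha,\alpha]}(x)$ lies in a member of $\cU$;
\item each member of $\cU$ lies in $B_\delta(\Phi_\R(x))$ for some $x\in X$.
\end{enumerate}
\end{theorem}

Kasprowski and R\"uping \cite[Theorem~1.1]{KR} proved this with the bound $7\dim(X)+7$, assuming that $G$ is countable and that $X$ is locally compact and second-countable. The bound $\dim(X)$ cannot be lowered in any dimension, see Example~\ref{ex:torus}.

Covers of this kind descend from the long and thin cell structures of Farrell and Jones \cite{FJ}. Bartels, L\"uck and Reich \cite{BLR} introduced them as a tool for the Farrell--Jones conjecture, and Bartels \cite{Bar} gave a coarse version. They are also used to estimate the nuclear dimension of crossed products. In that context Hirshberg, Szab\'o, Winter and Wu \cite{HSWW} extract from \cite{KR} the bound $5\dim(X)+4$ for free flows with $G$ trivial. We know of no better bound in the literature, even in this case.

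If one also limits the length of the members of the cover, then the optimal dimension can be computed for each individual flow space. Let $X^\R$ be the set of fixed points of the flow and $X_{>\gamma}$ the set of points whose $G$-period, i.e.\ whose period in $G\backslash X$, exceeds $\gamma$. Put
\[N_\gamma(X):=\max\{\dim(X)-1,\ \dim(X^\R),\ \dim(X_{>\gamma})\}\le\dim(X).\]
Let $L_\beta(x)$ be the segment $\Phi_{[-\beta,\beta]}(x)$ if $x\in X_{>2\beta}$, and the flow line $\Phi_\R(x)$ otherwise. We call a cover \emph{$(\beta,\delta)$-thin} if each member lies in some $B_\delta(L_\beta(x))$.

\begin{theorem}\label{thm:exact}
Let $X$ be a finite-dimensional flow space for $G$ and let $\beta>0$.
\begin{enumerate}
\item For every $\delta>0$ there is a locally finite open $\VCyc$-cover of dimension at most $N_{2\beta}(X)$ which is $\beta/7$-long and $(\beta,\delta)$-thin.
\item If $X$ is locally compact and $\delta$ is small enough, then every $G$-invariant $(\beta,\delta)$-thin open cover has dimension at least $N_{2\beta}(X)$.
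\end{enumerate}
\end{theorem}

The covers in the second part need not be long. Thus requiring a thin cover to be $\beta/7$-long costs no dimension. The upper bounds come from the following statement, in which $G$ is trivial.

\begin{theorem}\label{thm:refine}
Let $X$ be a finite-dimensional metrizable space with a flow and let $\alpha>0$. Every $7\alpha$-long open cover of $X$ has an $\alpha$-long open refinement of dimension at most $N_{14\alpha}(X)\le\dim(X)$.
\end{theorem}

The factor $7$ does not depend on the dimension; we do not claim that it is the smallest possible. The strategy of starting with a long cover of uncontrolled dimension and improving it on $G\backslash X$ appears in the work of Bartels and L\"uck \cite[Section~8]{BL}, who obtain their dimension bound using \cite{KR}. With a factor depending on $k$ and $\dim(X)$ we also prove a refinement theorem for actions of $\R^k$. It has the following consequence.

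\begin{theorem}\label{thm:rank}
Theorem~\ref{thm:main} holds for actions of $G\times\R^k$, with the same bound $\dim(X)$, if $[-\alpha,\alpha]$ and $\R$ are replaced by $[-\alpha,\alpha]^k$ and $\R^k$, and $\VCyc$ by the family of subgroups which are virtually $\Z^j$ for some $j\le k$.
\end{theorem}

Here the action of $\R^k$ may have arbitrary stabilizers. For free actions on locally compact spaces and trivial $G$, Enstad, Favre and Raum \cite{EFR} construct long covers of dimension at most $11^k(\dim(X)+1)-1$; their theorem applies to all connected Lie groups of polynomial growth. Non-free actions of discrete virtually nilpotent groups are treated by Hirshberg and Wu \cite{HW}.

As in \cite{BLR,KR}, the proof of Theorem~\ref{thm:refine} separates large from small periods. The part with large period is treated in Section~\ref{sec:long}. If it has dimension $n$, then it is a union of $n$ invariant subspaces of dimension at most one. We cut each of them along a cross section into disjoint long pieces, and arrange that a single further disjoint family covers all the cuts. The resulting cover has dimension $n$. It is not long, since its members may barely overlap, but a flow line has to change from one member to another only a bounded number of times per unit of time. The key observation is that such a cover becomes long when it is pulled back along a map which slides points along their flow lines, and pulling back does not raise the dimension.

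The part with small period is covered through its orbit space in Section~\ref{sec:periodic}. The two covers are combined by Lemma~\ref{lem:glue}, which yields the maximum of their dimensions instead of the sum. Section~\ref{sec:rank} deals with $\R^k$. The group $G$ enters in Section~\ref{sec:proof}, and the lower bounds are proved in Section~\ref{sec:lower}.

\section{Notation and basic properties of long covers}

Until Section~\ref{sec:proof} there is no group $G$. An \emph{$\R^k$-space} is a metrizable space with a continuous action $\Phi$ of $\R^k$. We fix a compatible metric $d$ on it and use the maximum norm on $\R^k$.

\begin{notation}\label{not:basics}~
\begin{enumerate}
\item For $J\subseteq\R^k$ and $A\subseteq X$ let $\Phi_JA:=\{\Phi_tx\mid t\in J,\ x\in A\}$. We abbreviate $[-r,r]^k$ to $[r]$ and $(-r,r)^k$ to $(r)$, and put $A^{-r}:=\{x\mid\Phi_{[r]}x\subseteq A\}$. The open $\delta$-neighborhood of $A$ is $B_\delta(A)$.
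\item Let $\Gamma_x\le\R^k$ be the stabilizer of $x$. The \emph{period} of $x$ is $\inf\{|t|\mid 0\ne t\in\Gamma_x\}\in[0,\infty]$.
\item Collections of sets are indexed. A collection has \emph{dimension at most $N$ on $A$} if each point of $A$ belongs to its members for at most $N+1$ indices. For $A=X$ we omit $A$.
\item A collection is \emph{$\alpha$-long} if each $\Phi_{[\alpha]}x$ lies in a member. It \emph{refines} $\cW=(W_i)$ if each member lies in some $W_i$. A \emph{shrinking} of $\cW$ is a collection $(V_i)$ with $V_i\subseteq W_i$. By taking unions of members we can turn a refinement into a shrinking without raising its dimension.
\item We say that $X$ \emph{satisfies $\Rf_N(\beta,\alpha)$} if every $\beta$-long open cover of $X$ has an $\alpha$-long open refinement of dimension at most $N$.
\item A \emph{$\VCyc$-cover} of a $G$-space is a $G$-invariant cover such that each member $U$ has a virtually cyclic stabilizer $G_U$ and $gU\cap U=\emptyset$ for $g\notin G_U$.
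\end{enumerate}
\end{notation}

Let $J\subseteq\R^k$ be compact. By the tube lemma $\{x\mid\Phi_Jx\subseteq W\}$ is open for open $W$. It follows that $\Phi_JD$ is closed for closed $D$, and that $(\Phi_JV_i)$ is locally finite if $(V_i)$ is. We use these facts and the paracompactness of metrizable spaces without comment.

\begin{lemma}\label{lem:locfin}
Every $\alpha$-long open cover $(W_i)$ has a locally finite $\alpha$-long open shrinking.
\end{lemma}
\begin{proof}
Choose a locally finite open cover by sets $V_i\subseteq W_i^{-\alpha}$ and take $(\Phi_{[\alpha]}V_i)$.
\end{proof}

The next lemma is Kuratowski's extension of open sets, compare \cite[Section~2]{KR}.

\begin{lemma}\label{lem:extend}
Let $Z\subseteq X$, let $V_i$ be open in $Z$ and let $W_i\supseteq V_i$ be open in $X$. There are open sets $\widehat V_i\subseteq W_i$ with $\widehat V_i\cap Z=V_i$ such that $(\widehat V_i)$ and $(V_i)$ have the same dimension.
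\end{lemma}
\begin{proof}
Put $\widehat V_i:=\{x\in W_i\mid d(x,V_i)<d(x,Z\setminus V_i)\}$, where $d(x,\emptyset)=\infty$. If $x$ lies in $\widehat V_i$ for all $i$ in a finite nonempty set $I$, then some $z\in Z$ satisfies $d(x,z)<\min_{i\in I}d(x,Z\setminus V_i)$. This $z$ lies in $V_i$ for all $i\in I$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\cW$ be an $\alpha$-long open cover and let $D\subseteq X$ be closed. Let $\cV$ be a collection of open sets of dimension at most $N$ which refines $\cW$, such that $\Phi_{[2\alpha]}x$ lies in a member of $\cV$ for each $x\in D$. Then $\cW$ has an $\alpha$-long open shrinking of dimension at most $N$ on a neighborhood of $D$.
\end{lemma}
\begin{proof}
We may assume that $\cV=(V_i)$ is a shrinking of $\cW=(W_i)$. Choose a closed neighborhood $D'$ of $D$ inside the open set $\bigcup_iV_i^{-2\alpha}$ and put $U_i:=V_i\cup(W_i\setminus D')$. On $D'$ this collection agrees with $\cV$. If $\Phi_{[\alpha]}x$ meets $D'$, it lies in some $V_i$. Otherwise it lies in some $W_i\setminus D'$.
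\end{proof}

\begin{lemma}\label{lem:glue}
Let $P\subseteq X$ be closed and invariant and let $\alpha\le\beta'\le\beta$. If $P$ satisfies $\Rf_N(\beta,2\beta')$ and $X\setminus P$ satisfies $\Rf_N(\beta',\alpha)$, then $X$ satisfies $\Rf_N(\beta,\alpha)$.
\end{lemma}
\begin{proof}
Given a $\beta$-long open cover of $X$, refine its restriction to $P$ and extend the result by Lemma~\ref{lem:extend}. Lemma~\ref{lem:shrink} then provides a $\beta'$-long open shrinking $(W_i)$ of the given cover which has dimension at most $N$ on an open set $O\supseteq P$. Choose an $\alpha$-long open cover of $X\setminus P$ of dimension at most $N$ by sets $V_i\subseteq W_i\setminus P$, and put
\[U_i:=V_i\cup(W_i\cap O).\]
This cover is $\alpha$-long because $P$ is invariant. It has dimension at most $N$ on $O$ because $U_i\subseteq W_i$, and outside $O$ because there it agrees with $(V_i)$.
\end{proof}

\section{Dimension theory}

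We write $\dim$ for the covering dimension, with $\dim(\emptyset)=-1$. All spaces in this section are metrizable.

\begin{theorem}[{\cite[Sections~3.2 and~4.1]{Eng}}]\label{thm:dim}
Let $n\ge0$.
\begin{enumerate}
\item If $\dim(X)\le n$, then every open cover of $X$ is refined by an open cover of dimension at most $n$, and every subspace of $X$ has dimension at most $n$.
\item \textup{(Sum theorem)} If $X$ is a countable or a locally finite union of $F_\sigma$-subsets of dimension at most $n$, then $\dim(X)\le n$.
\item \textup{(Product theorem)} For nonempty $X$ we have $\dim(X\times Y)\le\dim(X)+\dim(Y)$.
\item \textup{(Decomposition theorem)} If $\dim(X)\le n$, then there is an $F_\sigma$-subset $E$ with $\dim(E)\le n-1$ and $\dim(X\setminus E)\le0$. In particular $X$ is a union of $n+1$ subspaces of dimension at most $0$.
\end{enumerate}
\end{theorem}

Locally closed sets and locally finite unions of $F_\sigma$-sets are $F_\sigma$. By the sum theorem an upper bound for the dimension can be checked locally. In a space of dimension $0$ every open cover is refined by a partition into open sets. Hence every neighborhood of a closed set in such a space contains a clopen neighborhood of that set.

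\begin{theorem}[Morita \cite{Mor}]\label{thm:morita}
For nonempty $X$ we have $\dim(X\times[0,1])=\dim(X)+1$.
\end{theorem}

\begin{theorem}[Ostrand \cite{Ost}]\label{thm:ostrand}
Let $\dim(X)\le m\le n$. Every open cover of $X$ is refined by $n+1$ collections, each consisting of pairwise disjoint open sets, such that each point is covered by all but at most $m$ of these collections.
\end{theorem}

The following is a case of \cite[Proposition~9.2.16]{Pea}.

\begin{lemma}\label{lem:finite}
If $q\colon S\to T$ is a continuous open surjection with finite fibers, then $\dim(T)\le\dim(S)$.
\end{lemma}
\begin{proof}
Let $T_m$ be the set of points with exactly $m$ preimages. For $y\in T_m$ choose disjoint open neighborhoods $A_1,\dots,A_m$ of its preimages and let $V:=\bigcap_iq(A_i)$. All points of $V$ have at least $m$ preimages, which shows that the sets $T_m$ are locally closed. Moreover $q$ maps $A_1\cap q^{-1}(V\cap T_m)$ homeomorphically onto $V\cap T_m$. Now apply the sum theorem.
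\end{proof}

\section{Slices and boxes}

Let $X$ be an $\R^k$-space with $k\ge1$. We will have to work in subspaces which are not locally compact, so unlike in \cite{BLR,KR} our boxes are open.

\begin{defi}
A set $S\subseteq X$ is \emph{$r$-separated} if $\Phi_tS\cap S=\emptyset$ for $0<|t|\le r$. It is a \emph{slice} if it is $r$-separated for some $r>0$ and $\Phi\colon S\times\R^k\to X$ is open. If in this situation $J$ is an open cube of side length at most $r$, then $\Phi$ maps $S\times J$ homeomorphically onto the open set $\Phi_JS$, which we call a \emph{box}.
\end{defi}

Relatively open subsets of slices are slices. By Theorem~\ref{thm:morita} every nonempty slice satisfies
\begin{equation}\label{eq:slice}
\dim(S)\le\dim(X)-k.
\end{equation}
Slices exist by an averaging argument which goes back to Whitney \cite{Whi}.

\begin{lemma}\label{lem:slice}
If $x$ has period greater than $r>0$, then every neighborhood of $x$ contains a locally closed $r$-separated slice through $x$.
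\end{lemma}
\begin{proof}
By Tietze's theorem there is a continuous $f\colon X\to\R^k$ with $f(\Phi_tx)=t$ for $|t|\le r/2$. Let $\kappa$ be a smooth even probability density supported in $[r/4]$ and put $F(y):=\int\kappa(u)f(\Phi_uy)\,du$. Then $F(\Phi_tx)=t$ for $|t|\le r/4$, and the derivative of $F(\Phi_ty)$ in $t$ exists and is continuous in $(t,y)$. So for a small open neighborhood $O$ of $x$ the maps
\[\theta_y\colon[r/4]\to\R^k,\quad t\mapsto t-F(\Phi_ty)\qquad(y\in O)\]
are $\frac12$-Lipschitz, and $\Phi_tO\cap O=\emptyset$ for $r/4\le|t|\le r$. Let $S:=O\cap F^{-1}(0)$. If $y,\Phi_ty\in S$ and $|t|\le r/4$, then $|t|=|\theta_y(t)-\theta_y(0)|\le|t|/2$. Hence $S$ is $r$-separated.

If $y$ is close to $s\in S$, then $\theta_y$ maps the cube $[2|F(y)|]$ to itself and has a fixed point $t(y)$ there. Thus $F(\Phi_{t(y)}y)=0$. As $y\to s$ we have $t(y)\to0$ and $\Phi_{t(y)}y\to s$, and eventually $\Phi_{t(y)}y\in S$. So $\Phi\colon S\times\R^k\to X$ is open at $(s,0)$, and by equivariance everywhere.
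\end{proof}

\begin{lemma}\label{lem:decomp}
If $X\neq\emptyset$, all periods are positive and $\dim(X)\le n$, then $X$ is a union of $n-k+1$ invariant subspaces of dimension at most $k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:slice} and \eqref{eq:slice} we have $n\ge k$. We use induction on $n$, the case $n=k$ being trivial. Let $n>k$. Choose a locally finite open cover $(V_i)$ and boxes $\Phi_{J_i}S_i\supseteq V_i$. By \eqref{eq:slice} there are $F_\sigma$-subsets $E_i\subseteq S_i$ with $\dim(E_i)\le n-k-1$ and $\dim(S_i\setminus E_i)\le0$. By the product and sum theorems
\[E:=\bigcup_i(V_i\cap\Phi_{J_i}E_i)\]
is an $F_\sigma$-subset of $X$ of dimension at most $n-1$. For $x\in E$ we have $\Phi_tx\in E$ for all small $t$. Hence the invariant set $X':=\Phi_{\R^k}E$ equals $\Phi_{\Q^k}E$, and $\dim(X')\le n-1$ by the sum theorem. Since $V_i\setminus X'\subseteq\Phi_{J_i}(S_i\setminus E_i)$, we have $\dim(X\setminus X')\le k$. If $X'$ is nonempty, apply the induction hypothesis to it.
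\end{proof}

In dimension $k$ all slices have dimension at most $0$, and a global cross section can be chosen greedily. This is the usual construction of markers; a related induction is used in \cite[Section~5]{KR}, following an idea of Bartels and Sauer.

\begin{lemma}\label{lem:net}
Let $Z$ be an $\R^k$-space with $\dim(Z)\le k$ in which all periods exceed $r>0$. Let $\eta>0$ and let $O\subseteq Z$ be open with $\Phi_{(\eta)}O=Z$. Then there is a closed $r$-separated slice $\Sigma\subseteq O$ with $\Phi_{[r+2\eta]}\Sigma=Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:slice} we can write $O$ as a union of locally closed $r$-separated slices $S_i$. They have dimension at most $0$, so after passing to small clopen subsets we can assume that they are closed in $Z$. Choose a locally finite open cover $(V_i)$ and a closed cover $(D_i)$ of $Z$ with $D_i\subseteq V_i\subseteq\Phi_{(\eta)}S_i$, and well-order the indices. Writing $\Sigma_{<i}:=\bigcup_{j<i}\Sigma_j$, we recursively choose clopen subsets $\Sigma_i$ of $S_i$ with
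\[(S_i\cap\Phi_{[\eta]}D_i)\setminus\Phi_{(r+\eta)}\Sigma_{<i}\ \subseteq\ \Sigma_i\ \subseteq\ (S_i\cap\Phi_{[\eta]}V_i)\setminus\Phi_{[r]}\Sigma_{<i}.\]
This is possible: the left side is closed in $S_i$ since the $\Sigma_j$ are slices, and the right side is open in $S_i$ since the closed sets $\Sigma_j\subseteq\Phi_{[\eta]}V_j$ form a locally finite collection.

The union $\Sigma$ of all $\Sigma_i$ is closed and $r$-separated. It is a slice because $\Phi$ is open on each $\Sigma_i\times\R^k$. For $z\in D_i$ there is a point in $S_i\cap\Phi_{[\eta]}z$, and it lies in $\Sigma_i$ or in $\Phi_{(r+\eta)}\Sigma_{<i}$. Thus $z\in\Phi_{[r+2\eta]}\Sigma$.
\end{proof}

\section{Covering the part with large period}\label{sec:long}

In this section $k=1$. Our goal is the following.

\begin{prop}\label{prop:long}
An $\R$-space $X$ with $\dim(X)\le n$ in which all periods exceed $9\alpha/2$ satisfies $\Rf_n(7\alpha,\alpha)$.
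\end{prop}

The proof needs three lemmas. The first provides the places where flow lines will be cut. It plays the role of the small disjoint cross sections of Bowen and Walters \cite{BW}.

\begin{lemma}\label{lem:dense}
A finite-dimensional $\R$-space $X$ without fixed points has a subspace $Q$ with $\dim(Q)\le0$ and $\Phi_{(\eta)}Q=X$ for all $\eta>0$.
\end{lemma}
\begin{proof}
First consider a box $S\times J$. Write $S=S^1\cup\dots\cup S^n$ with $\dim(S^j)\le0$ and choose pairwise disjoint countable dense sets $T^1,\dots,T^n\subseteq J$. The set $\bigcup_jS^j\times T^j$ is the union of the countably many relatively closed subsets $S^j\times\{t\}$, $t\in T^j$. So it has dimension at most $0$. It meets every flow segment of positive length in the box.

Now choose a locally finite closed cover $(D_i)$ of $X$ such that $D_i$ lies in a box, and let $Q_i$ be the subset of this box just constructed. Well-order the indices. The sets $D_i':=D_i\setminus\bigcup_{j<i}D_j$ form a locally finite partition of $X$ into locally closed sets. Let $Q:=\bigcup_i(Q_i\cap D_i')$. Since $Q\cap D_i'\subseteq Q_i$, the sum theorem gives $\dim(Q)\le0$.

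If an interval of positive length is a finite union of locally closed sets, then one of them has an interior point. So every compact flow segment of positive length has a subsegment of positive length in some $D_i'$, and hence meets $Q$.
\end{proof}

\begin{lemma}\label{lem:towers}
Let $Z$ be an $\R$-space with $\dim(Z)\le1$ and let $\Sigma$ be a closed $r$-separated slice with $\Phi_{[b]}\Sigma=Z$. For every $b$-long open cover $\cW$ of $Z$ there is a partition of $Z\setminus\Sigma$ into open sets which refines $\cW$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $(s,t)\in\Sigma\times(0,\infty)$ with $\Phi_{(0,t]}s\cap\Sigma=\emptyset$. Equivalently, $\Phi_{[r,\max(r,t)]}s$ misses $\Sigma$, so $\Omega$ is open. Moreover $\Omega\subseteq\Sigma\times(0,2b]$. By considering the last visit of a point to $\Sigma$ we see that $\Phi\colon\Omega\to Z\setminus\Sigma$ is bijective, and it is open because $\Sigma$ is a slice. By \eqref{eq:slice} we can partition $\Sigma$ into relatively open sets $A$ such that $\Phi_{[0,2b]}A$ lies in a member of $\cW$. The images of the sets $\Omega\cap(A\times\R)$ form the desired partition.
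\end{proof}

The third lemma makes a cover long. It holds for every $\R$-space $X$.

\begin{lemma}\label{lem:stretch}
Let $r>4\alpha>0$ and let $\cV$ be an open cover of $X$. Suppose that for every $x\in X$ there is a set $C_x\subseteq\R$, whose distinct points have distance greater than $r$, such that $\Phi_Jx$ lies in a member of $\cV$ for each compact interval $J$ disjoint from $C_x$. Then there is a continuous function $\tau\colon X\to[-r/2,r/2]$ such that the preimage of $\cV$ under $h(y):=\Phi_{\tau(y)}y$ is $\alpha$-long.
\end{lemma}
\begin{proof}
Choose $T>0$ so large that
\begin{equation}\label{eq:T}
2\alpha(2T+4r)/r<T.
\end{equation}
\begin{claim}
There is a continuous function $\rho\colon X\to[1,\infty)$ such that for all $y\in X$ and all compact intervals $J$:
\begin{enumerate}
\item[(a)] if $J$ has length $r$, then $\int_J\rho(\Phi_sy)\,ds\le2T+4r$;
\item[(b)] if $\Phi_Jy$ lies in no member of $\cV$, then $\int_J\rho(\Phi_sy)\,ds\ge T$.
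\end{enumerate}
\end{claim}
Assume the claim. The function $R_y(t):=\int_0^t\rho(\Phi_sy)\,ds$ is continuous in $(y,t)$ and strictly increasing in $t$. Therefore
\[R_y(\tau(y))=\frac1r\int_{-r/2}^{r/2}R_y(t)\,dt\]
defines a continuous function $\tau\colon X\to[-r/2,r/2]$. Fix $y$ and put $\sigma(s):=s+\tau(\Phi_sy)$, so that $h(\Phi_sy)=\Phi_{\sigma(s)}y$. From $R_{\Phi_sy}(t)=R_y(s+t)-R_y(s)$ we get
\[R_y(\sigma(s))=\frac1r\int_{s-r/2}^{s+r/2}R_y(t)\,dt.\]
The right side has derivative $(R_y(s+r/2)-R_y(s-r/2))/r$, which is positive and at most $(2T+4r)/r$ by (a). Hence $\sigma$ is increasing, and by \eqref{eq:T} the interval $J:=[\sigma(-\alpha),\sigma(\alpha)]$ satisfies $\int_J\rho(\Phi_sy)\,ds<T$. By (b) the set $h(\Phi_{[\alpha]}y)=\Phi_Jy$ lies in a member of $\cV$, as required.

We turn to the claim. For $x\in X$ choose $\varepsilon>0$ so small that the intervals $[c-\varepsilon,c+\varepsilon]$ with $c\in C_x\cap[0,T]$ have mutual distance greater than $r$ and each $\Phi_{[c-\varepsilon,c+\varepsilon]}x$ lies in a member of $\cV$. Let $E_x$ consist of $0$, $T$ and those endpoints of these intervals which lie in $(0,T)$. An interval of length $r$ contains at most two points of $E_x\setminus\{0,T\}$.

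The finite set $E_x$ subdivides $[0,T]$ into closed intervals $I$, each of which is disjoint from $C_x$ or contained in some $[c-\varepsilon,c+\varepsilon]$. So $x$ has an open neighborhood $O_x$ such that $\Phi_Iz$ lies in a member of $\cV$ for all $z\in O_x$ and all these $I$. Let $(\psi_x)_{x\in X}$ be a locally finite partition of unity subordinate to $(O_x)$ and define
\[\rho(y):=\sum_{x\in X}\sum_{e\in E_x}\psi_x(\Phi_{-e}y).\]
This sum is locally finite since $E_x\subseteq[0,T]$, and it is at least $1$ since $0\in E_x$. The substitution $u=s-e$ gives
\begin{equation}\label{eq:count}
\int_J\rho(\Phi_sy)\,ds=\int_\R\sum_{x\in X}\psi_x(\Phi_uy)\cdot\#\bigl((u+E_x)\cap J\bigr)\,du.
\end{equation}
Let $J$ have length $r$. The elements $0$ and $T$ of the sets $E_x$ contribute $r$ each to \eqref{eq:count}. The others contribute at most $2$ to the integrand, and only for $u$ in the interval $J-[0,T]$ of length $T+r$. This proves (a).

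Let $J=[a,b]$ be as in (b), let $u\in[a-T,a]$ and suppose $\psi_x(\Phi_uy)>0$. The interval $J-u$ meets $[0,T]$. If it missed $E_x$, it would lie in one of the intervals $I$, and $\Phi_Jy=\Phi_{J-u}(\Phi_uy)$ would lie in a member of $\cV$. Thus the integrand in \eqref{eq:count} is at least $1$ on $[a-T,a]$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
We may assume $X\ne\emptyset$. Let $\cW$ be a $7\alpha$-long open cover. Put $r:=9\alpha/2$, $\eta:=\alpha/8$ and $b:=r+2\eta$. Since $b+r/2=7\alpha$, the open cover $\cW':=(W^{-r/2})_{W\in\cW}$ is $b$-long.

Let $Q$ be as in Lemma~\ref{lem:dense}. Partition it into relatively open sets refining $\cW'$ and extend these by Lemma~\ref{lem:extend}. We obtain a collection $\cV_0$ of pairwise disjoint open subsets of $X$ which refines $\cW'$ and whose union $O$ contains $Q$.

Write $X=Z_1\cup\dots\cup Z_n$ as in Lemma~\ref{lem:decomp}. Since $Z_j$ is invariant, $\Phi_{(\eta)}(O\cap Z_j)=Z_j$. By Lemma~\ref{lem:net} the space $Z_j$ has a closed $r$-separated slice $\Sigma_j\subseteq O\cap Z_j$ with $\Phi_{[b]}\Sigma_j=Z_j$. By Lemmas~\ref{lem:towers} and~\ref{lem:extend} there is a collection $\cV_j$ of pairwise disjoint open subsets of $X$ which refines $\cW'$ and covers $Z_j\setminus\Sigma_j$.

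Together $\cV_0,\dots,\cV_n$ form an open cover $\cV$ of $X$ of dimension at most $n$. For $x\in X$ choose $j$ with $x\in Z_j$ and let $C_x:=\{t\mid\Phi_tx\in\Sigma_j\}$. If an interval $J$ misses $C_x$, then $\Phi_Jx$ is a connected subset of $Z_j\setminus\Sigma_j$ and so lies in one member of $\cV_j$. Thus Lemma~\ref{lem:stretch} applies. The open cover $h^{-1}(\cV)$ is $\alpha$-long and has dimension at most $n$. It refines $\cW$ because $|\tau|\le r/2$ implies $h^{-1}(W^{-r/2})\subseteq W$.
\end{proof}

\section{Compact orbits of bounded size}\label{sec:periodic}

Following \cite[Section~7]{KR}, we cover the part with small period by passing to its orbit space.

\begin{lemma}\label{lem:orbits}
Let $P$ be an $\R^k$-space and $\gamma>0$ such that the orbit of each $x\in P$ equals $\Phi_{[\gamma]}x$. Let $Y$ be the set of orbits with the Hausdorff metric.
\begin{enumerate}
\item The projection $p\colon P\to Y$ is continuous and open. If $W\subseteq P$ is open, then so is $W^Y:=\{y\in Y\mid p^{-1}(y)\subseteq W\}$.
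\item If $P_m$ denotes the union of the $m$-dimensional orbits, then $\dim(Y)\le\max_m(\dim(P_m)-m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $x\mapsto\Phi_{[\gamma]}x$ is continuous because $[\gamma]$ is compact. It is open because an orbit at distance less than $\varepsilon$ from $p(x)$ meets $B_\varepsilon(x)$. The set $W^Y$ is open because orbits are compact.

(2) The set of $x$ for which $\Gamma_x$ contains a linear subspace of a given dimension is closed, by compactness of the Grassmannian. So $P_m$ and $p(P_m)$ are locally closed, and by the sum theorem we may assume $P=P_m$. For $m=0$ the map $p$ is an isometry.

Let $m>0$ and $x\in P$. Choose a linear complement $E\cong\R^m$ of the identity component of $\Gamma_x$. By Lemma~\ref{lem:slice} there is a slice $S$ through $x$ for the action of $E$. For $s\in S$ the group $E\cap\Gamma_s$ is discrete, so $E$ is also a complement of the identity component of $\Gamma_s$. Hence the orbit of $s$ is the compact torus $E/(E\cap\Gamma_s)$, which meets the separated set $S$ in finitely many points. Since $p(A)=p(\Phi_EA)$, the map $p|_S\colon S\to Y$ is open. By Lemma~\ref{lem:finite} and \eqref{eq:slice} the neighborhood $p(S)$ of $p(x)$ has dimension at most $\dim(P)-m$.
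\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Let $\beta:=7\alpha$, $N:=N_{2\beta}(X)$ and $P:=X\setminus X_{>2\beta}$. A point lies in $P$ if and only if it is fixed by some $t\in[\beta,2\beta]$, so $P$ is closed. Lemma~\ref{lem:orbits} applies with $\gamma=\beta$ and gives
\[\dim(Y)\le\max\{\dim(X^\R),\dim(X)-1\}\le N.\]
If $\cW$ is a $\beta$-long open cover of $P$, then the sets $W^Y$ cover $Y$. Refine this cover to an open cover of dimension at most $N$ and pull it back to $P$. The result refines $\cW$ and consists of invariant sets. In particular $P$ satisfies $\Rf_N(\beta,2\beta)$. By Proposition~\ref{prop:long} the space $X\setminus P$ satisfies $\Rf_N(\beta,\alpha)$. Now apply Lemma~\ref{lem:glue} with $\beta'=\beta$.
\end{proof}

\section{Actions of higher rank}\label{sec:rank}

This section is needed only for Theorem~\ref{thm:rank}. Here $X$ is an $\R^k$-space with $\dim(X)\le n$.

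\begin{theorem}\label{thm:refinek}
There is a constant $C=C(k,n)$ such that $X$ satisfies $\Rf_n(\beta,\beta/C)$ for all $\beta>0$.
\end{theorem}

In place of Lemma~\ref{lem:stretch} we will shrink the given cover a bounded number of times. Call a subset of $X$ \emph{tame} if it is a disjoint union of open sets, each contained in a box. The next lemma is an instance of the Kolmogorov--Ostrand argument for products.

\begin{lemma}\label{lem:tame}
Let $B$ be tame and let $\cW$ be a $\beta$-long open cover of $X$. There is a collection of open sets of dimension at most $n$ refining $\cW$ such that each set $\Phi_{[\beta/(n+2)]}x$ contained in $B$ lies in a member.
\end{lemma}
\begin{proof}
Put $\alpha:=\beta/(n+2)$. Since $\Phi_{[\alpha]}x$ is connected, it suffices to treat a box $B=\Phi_JS$; in general we intersect each piece of $B$ with the collection for a box containing it.

For $0\le j\le n$ the hyperplanes $t_i\in2\beta(\Z+\frac j{n+1})$, $1\le i\le k$, cut $\R^k$ into a collection $\mathcal K_j$ of disjoint open cubes of side length $2\beta$. A translate of $[\alpha]$ lies in a member of $\mathcal K_j$ for all but at most $k$ values of $j$. Only finitely many of the cubes meet $J$. So $S$ is covered by relatively open sets $A$ such that $\Phi_KA$ lies in a member of $\cW$ for each cube $K$ meeting $J$. By \eqref{eq:slice} we can refine this cover by collections $\mathcal A_0,\dots,\mathcal A_n$ as in Theorem~\ref{thm:ostrand} with $m=n-k$. Consider the sets
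\[\Phi_{K\cap J}A\qquad(0\le j\le n,\ K\in\mathcal K_j,\ A\in\mathcal A_j).\]
They refine $\cW$, and for fixed $j$ they are pairwise disjoint. Let $x=\Phi_ts$ with $(s,t)\in S\times J$ and $\Phi_{[\alpha]}x\subseteq B$. If $(s(u),t(u))\in S\times J$ are the coordinates of $\Phi_ux$, then $(s(u),t(u)-u)$ is locally constant in $u\in[\alpha]$. Hence $t+[\alpha]\subseteq J$. Since $k+(n-k)<n+1$, there is a $j$ such that $\mathcal A_j$ covers $s$ and a member of $\mathcal K_j$ contains $t+[\alpha]$.
\end{proof}

\begin{prop}\label{prop:freek}
There is a constant $c=c(k,n)\ge1$ such that $X$ satisfies $\Rf_n(\beta,\beta/c)$ whenever all periods exceed $\beta$.
\end{prop}
\begin{proof}
For $k=0$ this is Theorem~\ref{thm:dim}(1), so let $k\ge1$ and $X\ne\emptyset$. Let $Z$ be one of the subspaces from Lemma~\ref{lem:decomp}. By Lemma~\ref{lem:net} it has a $\beta$-separated slice $\Sigma$ with $\Phi_{[2\beta]}\Sigma=Z$. By Lemma~\ref{lem:slice} each $\Phi_{[\beta/3]}s$ lies in a box of $X$. Thus we can partition $\Sigma$ into relatively open sets $A$ such that $\Phi_{(\beta/3)}A$ lies in a box of $X$. These sets are pairwise disjoint and open in $Z$, so Lemma~\ref{lem:extend} gives a tame set $B\supseteq\Phi_{[\beta/4]}\Sigma$. For $x\in Z$ the set $\Phi_{[\beta/8]}x$ lies in one of the $17^k$ tame sets $\Phi_vB$ with $v\in\frac\beta4\Z^k$ and $|v|\le2\beta$.

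Varying $Z$ we get a $\beta/8$-long cover of $X$ by tame sets $B_1,\dots,B_m$, where $m=17^k(n-k+1)$. Choose a closed cover by sets $D_l\subseteq B_l^{-\beta/8}$ and put $\beta_l:=(2n+4)^{-l}\beta/8$. By Lemmas~\ref{lem:tame} and~\ref{lem:shrink} every $\beta_{l-1}$-long open cover has a $\beta_l$-long open shrinking of dimension at most $n$ on $D_l$. Further shrinking preserves this bound on $D_l$. After $m$ steps we obtain the assertion with $c=8(2n+4)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refinek}]
Let $c$ be the maximum of $c(0,n),\dots,c(k,n)$ and put
\[q:=4(k+1)c,\qquad M:=4q^{2^k},\qquad\gamma_j:=M^{j-k-1}\beta\quad(0\le j\le k+1).\]
Call a $j$-dimensional subspace $V\subseteq\R^k$ \emph{short at $x$} if each point of $V$ has distance at most $\gamma_j$ from $\Gamma_x\cap V$. This condition is invariant under the action, and by passing to convergent subsequences one sees that it is closed in $(x,V)$. The zero subspace is short everywhere.

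By choosing a maximal minor and using Cramer's rule, we can write every subspace as the graph of a linear map $A\colon\R^I\to\R^{I^c}$ with entries in $[-1,1]$, for some $I\subseteq\{1,\dots,k\}$. Let $X_I$ be the set of points at which such a graph over $\R^I$ is short. It is closed and invariant. List the subsets as $I_1,\dots,I_{2^k}$ in order of non-increasing cardinality and put
\[X^l:=X\setminus(X_{I_1}\cup\dots\cup X_{I_{l-1}}),\qquad P^l:=X^l\cap X_{I_l}.\]

\begin{claim}
If $j=|I_l|$ and $2\gamma_j\le b\le\gamma_{j+1}$, then $P^l$ satisfies $\Rf_n(b,2b/q)$.
\end{claim}
The claim applies to $b_l:=q^{1-l}\gamma_{|I_l|+1}$. Put $\alpha:=b_{2^k+1}:=b_{2^k}/q$. Then $b_{l+1}\le b_l/q$ for all $l$, and $X^{2^k+1}$ is empty. By Lemma~\ref{lem:glue} and downward induction $X^l$ satisfies $\Rf_n(b_l,\alpha)$. Since $X^1=X$, $b_1=\beta$ and $\beta/\alpha$ depends only on $k$ and $n$, the theorem follows.

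To prove the claim write $I=I_l$, let $x\in P^l$ and let $V$ be short at $x$ of dimension $j$. Then
\begin{equation}\label{eq:gap}
\operatorname{dist}(\lambda,V)>\gamma_{j+1}\quad\text{for all }\lambda\in\Gamma_x\setminus V.
\end{equation}
Indeed, otherwise each point of $V+\R\lambda$ would be within $\gamma_j+\gamma_{j+1}/2\le\gamma_{j+1}$ of $(\Gamma_x\cap V)+\Z\lambda$. But no subspace of dimension $j+1$ is short at a point of $X^l$.

Suppose that $V'$ is also short at $x$ of dimension $j$. Then $\Gamma_x\cap V'$ spans $V'$. Subdividing a line segment into steps of length at most $\gamma_j$ shows that $\Gamma_x\cap V'$ is generated by elements of norm at most $3\gamma_j$. These lie in $V$ by \eqref{eq:gap}, so $V'=V$. Thus $V$ is the graph of a unique $A_x\colon\R^I\to\R^{I^c}$. The map $x\mapsto A_x$ on $P^l$ is constant on orbits. It is bounded and has a closed graph, so it is continuous.

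Now $\Psi_ux:=\Phi_{u+A_xu}x$ defines a continuous action of $\R^I$ on $P^l$ commuting with $\Phi$. The $\Psi$-orbit of $x$ equals $\Psi_{[\gamma_j]}x$ and lies in $\Phi_{[\gamma_j]}x$. Let $p\colon P^l\to Y$ be the orbit map of $\Psi$. By Lemma~\ref{lem:orbits} we have $\dim(Y)\le n$, and since $p$ is open, $\Phi$ induces a continuous action of $\R^{I^c}$ on $Y$. By \eqref{eq:gap} all its periods are at least $\gamma_{j+1}>b/2$.

Let $\cW$ be a $b$-long open cover of $P^l$. As $\gamma_j\le b/2$, the sets $W^Y$ form a $b/2$-long open cover of $Y$. By Proposition~\ref{prop:freek} it has a $b/(2c)$-long open refinement $\cV$ of dimension at most $n$. For $t=u+w$ with $u\in\R^I$ and $w\in\R^{I^c}$ we have $p(\Phi_tx)=\Phi_{w-A_xu}p(x)$ and $|w-A_xu|\le(k+1)|t|$. So the refinement $p^{-1}(\cV)$ of $\cW$ is $2b/q$-long.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $X$ be a metric space with a continuous action of $G\times\R^k$. In this section we assume only that $G$ acts isometrically and has discrete orbits. Proper actions have discrete orbits: if $g_ix\to x$, then properness, applied to the compact set formed by this sequence and its limit, shows that there are only finitely many different $g_i$.

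Each orbit is uniformly discrete and hence closed. So $d(Gx,Gy):=\inf_gd(x,gy)$ is a metric on $G\backslash X$. The projection $\pi\colon X\to G\backslash X$ is open, and $G\backslash X$ is an $\R^k$-space.

\begin{lemma}\label{lem:quotient}
We have $\dim(G\backslash X)=\dim(X)$. For $k=1$ also $N_\gamma(G\backslash X)=N_\gamma(X)$.
\end{lemma}
\begin{proof}
The closed $G$-invariant sets $F_m:=\{x\mid d(x,gx)\notin(0,1/m)\text{ for all }g\in G\}$ cover $X$. If $x,y\in F_m$ and $d(x,y)<1/(2m)$, then $d(\pi x,\pi y)=d(x,y)$. Thus $F_m\to\pi(F_m)$ is a local homeomorphism, and the sum theorem gives the first assertion. For the second apply the first to $X^\R$ and $X_{>\gamma}$. Here $(G\backslash X)^\R=G\backslash X^\R$, since a flow line inside a discrete orbit is a point.
\end{proof}

Let $H_\beta(x)\le G$ be generated by all $g$ with $gx\in\Phi_{[2\beta]}x$ and put
\[L_\beta(x):=H_\beta(x)\cdot\Phi_{[\beta]}x\subseteq\Phi_{\R^k}x.\]
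For $k=1$ this agrees with the definition in the introduction.

\begin{lemma}\label{lem:H}
The stabilizer $G_x$ is normal in $H_\beta(x)$, and the quotient is abelian and generated by at most $k$ elements. There is $\varepsilon>0$ such that $d(L_\beta(x),gL_\beta(x))\ge3\varepsilon$ for all $g\notin H_\beta(x)$.
\end{lemma}
\begin{proof}
Write $H=H_\beta(x)$. Sending $g$ to the class of any $t$ with $gx=\Phi_tx$ defines a homomorphism $H\to\Gamma_{\pi x}/\Gamma_x$ with kernel $G_x$. The identity component of the closed subgroup $\Gamma_{\pi x}\le\R^k$ fixes $x$, since $Gx$ is discrete. So $\Gamma_{\pi x}/\Gamma_x$ is a quotient of $\Z^k$, and the first assertion follows.

Let $A:=\Phi_{[\beta]}x$. If the second assertion fails, then there are $g_i\notin H$ and $a_i,b_i\in A$ with $d(a_i,g_ib_i)\to0$. We may assume $a_i\to a\in A$ and $b_i\to b\in A$. Since $G$ acts isometrically, $g_ib\to a$, and so $g_ib=a$ for large $i$. But then $g_ix\in\Phi_{[2\beta]}x$, contradicting $g_i\notin H$.
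\end{proof}

\begin{prop}\label{prop:lift}
Suppose that $G\backslash X$ satisfies $\Rf_N(\beta,\alpha)$ and let $\delta>0$. Then $X$ has a locally finite, $G$-invariant, $\alpha$-long open cover of dimension at most $N$ with the following property. For each member $U$ there is $x\in X$ such that $U\subseteq B_\delta(L_\beta(x))$, $gU=U$ for $g\in H_\beta(x)$ and $gU\cap U=\emptyset$ for all other $g$.
\end{prop}
\begin{proof}
For $x\in X$ let $W_x:=B_\varepsilon(L_\beta(x))$, with $\varepsilon=\varepsilon(x)\le\delta$ as in Lemma~\ref{lem:H}. The sets $gW_x$ with $g\in G/H_\beta(x)$ have mutual distance at least $\varepsilon$. The sets $\pi(W_x)$ form a $\beta$-long open cover of $G\backslash X$. By assumption and Lemma~\ref{lem:locfin} it has a locally finite $\alpha$-long open refinement $(V_i)$ of dimension at most $N$, and we discard its empty members. Choose $x_i$ with $V_i\subseteq\pi(W_{x_i})$ and put
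\[U_{i,g}:=\pi^{-1}(V_i)\cap gW_{x_i}\qquad(g\in G/H_\beta(x_i)).\]
For fixed $i$ these sets form a locally finite partition of $\pi^{-1}(V_i)$ into open sets. So the whole collection is locally finite and has dimension at most $N$. Each $\Phi_{[\alpha]}x$ lies in some $\pi^{-1}(V_i)$ and, being connected, in some $U_{i,g}$. The last property holds for $U_{i,g}$ with the point $gx_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:exact}(1) and~\ref{thm:rank}]
For a proper action $G_x$ is finite. By Lemma~\ref{lem:H} the group $H_\beta(x)$ is then virtually $\Z^j$ for some $j\le k$.

For $k=1$, Theorem~\ref{thm:refine} and Lemma~\ref{lem:quotient} show that $G\backslash X$ satisfies $\Rf_N(\beta,\beta/7)$ with $N=N_{2\beta}(X)$. So Proposition~\ref{prop:lift} gives Theorem~\ref{thm:exact}(1), and Theorem~\ref{thm:main} follows by taking $\beta=7\alpha$. For Theorem~\ref{thm:rank} use Theorem~\ref{thm:refinek} instead, with $n=\dim(X)$ and $\beta=C(k,n)\alpha$.
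\end{proof}

\begin{rem}
Beyond the discreteness of the orbits, properness was used only to make $G_x$ finite. Thus the Main Theorem holds for all isometric actions with discrete orbits, if the stabilizers of the cover are allowed to be groups which contain some $G_x$ as a normal subgroup with cyclic quotient.
\end{rem}

\section{Lower bounds}\label{sec:lower}

\begin{example}\label{ex:torus}
Let $G=\Z^n$ act on $X=\R^n$ by translations and let $\Phi_tx=x+tv$, where $\R v\cap\Z^n=\{0\}$. We can take $v=0$, and for $n\ge2$ also $v\neq 0$, in which case $G\times\R$ acts freely. Let $\cU$ be an open $\VCyc$-cover of dimension $N$ satisfying Theorem~\ref{thm:main}(3) for some $\delta$. We show that $N\ge n$.

A translation which preserves a nonempty subset of $B_\delta(x+\R v)$ lies in $\R v$. So the members of $\cU$ map injectively to the torus $T^n$, and their images form an open cover of dimension at most $N$. Pass to a finite subcover and subdivide its nerve barycentrically. This gives a refinement consisting of $N+1$ collections of pairwise disjoint open sets. The union of each collection lifts to $\R^n$, so $H^1(T^n;\Z)$ restricts to zero on it. Hence every product of $N+1$ classes of degree one vanishes, and $N\ge n$.
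\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
Suppose that for every $\delta>0$ there is a $G$-invariant $(\beta,\delta)$-thin open cover of dimension at most $N$. We have to show $N_{2\beta}(X)\le N$. Project one member from each $G$-orbit of such a cover to the locally compact space $G\backslash X$. This gives an open cover of dimension at most $N$ whose members lie in sets of the form $B_\delta(\Phi_{[\beta]}x)$. By Lemma~\ref{lem:quotient} we may therefore replace $X$ by $G\backslash X$ and assume that $G$ is trivial.

\begin{claim}
Let $K\subseteq X$ be compact and let $\cO$ be an open cover of $K$. Suppose that for each $x\in X$ the set $K\cap\Phi_{[\beta]}x$ is a finite disjoint union of compact sets, each lying in a member of $\cO$. Then $\cO$ is refined by an open cover of $K$ of dimension at most $N$.
\end{claim}
Call an open set $W\subseteq X$ good if $W\cap K$ has a partition into relatively open sets which refines $\cO$. Open subsets of good sets are good, and each $\Phi_{[\beta]}x$ has a good neighborhood. Choose $\delta_0>0$ such that $K':=\overline{B_{\delta_0}(K)}$ is compact. By compactness of $\Phi_{[\beta]}K'$ there is $\delta\le\delta_0$ such that $B_\delta(\Phi_{[\beta]}x)$ is good for all $x\in\Phi_{[\beta]}K'$. For all other $x$ this set misses $K$. So the cover belonging to $\delta$ consists of good sets, and partitioning their intersections with $K$ proves the claim.

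If $K$ lies in $X^\R$ or in a slice, then $K\cap\Phi_{[\beta]}x$ is finite, and the claim gives $\dim(K)\le N$. By local compactness $X^\R$ and all locally closed slices have dimension at most $N$. Lemma~\ref{lem:slice} and the product and sum theorems now give $\dim(X)\le N+1$.

Finally let $y\in X_{>2\beta}$ and choose $a>2\beta$ smaller than the period of $y$. Let $S$ be a compact neighborhood of $\Phi_{-a/2}y$ in a locally closed $a$-separated slice. Then $K:=\Phi_{[0,a]}S\cong S\times[0,a]$ is a neighborhood of $y$. Each $K\cap\Phi_{[\beta]}x$ is a finite union of compact vertical intervals of total length at most $2\beta<a$. So the claim applies to the sets $A\times[0,a)$ and $A\times(0,a]$, where $A$ runs through the open subsets of $S$ of diameter less than a given $\varepsilon$.

Pull the resulting cover back to $S\times[0,1]$ along $\mathrm{id}\times z$, where $z\colon[0,1]\to[0,a]$ traverses $[0,a]$ back and forth at constant speed, $m$ times in total. Each member then misses $S\times z^{-1}(0)$ or $S\times z^{-1}(a)$. It therefore splits into disjoint open pieces, each contained in the product of some $A$ with an interval of length at most $2/m$. As $\varepsilon$ and $m$ are arbitrary, $\dim(K)=\dim(S\times[0,1])\le N$. Hence $\dim(X_{>2\beta})\le N$.
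\end{proof}

\section{Applications}

Two consequences of the Main Theorem are proved in \cite[Sections~8 and~9]{KR} with the bound $7\dim(X)+7$. We record versions with the bound $\dim(X)$. Let $X$ be a finite-dimensional flow space for $G$.

\subsection*{Maps to simplicial complexes}

\begin{cor}
For all $\alpha,\delta>0$ there are a $G$-simplicial complex $K$ of dimension at most $\dim(X)$ with virtually cyclic stabilizers and a continuous $G$-map $f\colon X\to K$ with the following properties. The preimage of each open vertex star lies in some $B_\delta(L_{7\alpha}(x))$, and in barycentric coordinates
\[\|f(\Phi_tx)-f(x)\|_1\le|t|/\alpha\quad\text{for all }x\in X,\ t\in\R.\]
\end{cor}
\begin{proof}
Let $K$ be the nerve of a cover $\cU$ from Theorem~\ref{thm:exact}(1) with $\beta=7\alpha$. An element of $G$ which preserves a simplex fixes its vertices, since the corresponding sets intersect. So all stabilizers are virtually cyclic. Normalizing the functions $\min\{1,d(\cdot,X\setminus U^{-\alpha})\}$ gives an equivariant partition of unity $(\psi_U)$. Put
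\[f_U(x):=\frac1{2\alpha}\int_{-\alpha}^\alpha\psi_U(\Phi_sx)\,ds.\]
Then $\sum_Uf_U=1$, and $f_U(x)>0$ implies $x\in U$. So $f:=(f_U)$ maps to $K$, and the preimage of the star of $U$ lies in $U$. The estimate holds because the symmetric difference of $[-\alpha,\alpha]$ and its translate by $t$ has measure at most $2|t|$.
\end{proof}

\subsection*{Cocompact flow spaces}

The following is the form in which long covers enter proofs of the Farrell--Jones conjecture. Those proofs need only some bound independent of $\alpha$, so the smaller bound alone does not give new cases of the conjecture.

\begin{cor}
Suppose that $G\backslash X$ is compact. For every $\alpha>0$ there are $\varepsilon>0$ and an open $\VCyc$-cover of $X$ of dimension at most $\dim(X)$ such that each $B_\varepsilon(\Phi_{[-\alpha,\alpha]}(x))$ lies in a member.
\end{cor}
\begin{proof}
Take $\cU$ from Theorem~\ref{thm:main}. The function
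\[x\mapsto\sup\{\varepsilon\le1\mid B_\varepsilon(\Phi_{[\alpha]}x)\subseteq U\text{ for some }U\in\cU\}\]
is positive, lower semicontinuous and $G$-invariant. Hence it has a positive minimum, and any smaller $\varepsilon>0$ works.
\end{proof}

\end{document}
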